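\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem*{oss*}{Remark}
\theoremstyle{plain}
\newtheorem{teo}[defin]{Theorem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\e}{\varepsilon}
\title{The Motion Law of Nonlinear Curvature Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that almost every level set of the viscosity solution to the nonlinear flow $V=G(-H)$, started from a family of smooth parallel hypersurfaces, is a distributional solution for all times. The result holds in every dimension and for every positive power of the mean curvature, with no convexity assumption and no hypothesis on the convergence of the perimeters. One ingredient is a monotone quantity for the minimizing movements scheme, which is available for local and nonlocal perimeters and arbitrary monotone $G$. For large powers we also obtain partial regularity of generic level sets.
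\end{abstract}

\maketitle

\section{Introduction}

This paper shows that level-set solutions to nonlinear curvature flows satisfy their evolution law in the distributional sense, on almost every level and across singularities. Let $G:\R\to\R$ be continuous and non-decreasing, with $G(0)=0$. We consider sets $E_t\subset\R^N$, $N=n+1$, whose outer normal velocity is
\begin{equation}\label{law}
V=\psi(\nu)\,G\big(-\kappa(x,E_t)+\mathtt f(t)\big)\qquad\text{on }\partial E_t .
\end{equation}
Here $\psi$ is a mobility, $\mathtt f$ is a forcing term, and $\kappa$ is the first variation of a generalized perimeter $J$ in the sense of \cite{CMP}. The model case is the flow by a power of the mean curvature, $V=-|H|^{\alpha-1}H$ with $\alpha>0$.

De Gennaro \cite{DG} proved that a nonlinear version of the Almgren--Taylor--Wang scheme \cite{ATW} converges to a viscosity solution of the level-set equation for \eqref{law}, and gave conditions for uniqueness. A viscosity solution is characterized by comparison with smooth barriers. This does not say that its level sets have a curvature or a velocity, nor that the two are related by \eqref{law}.

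For linear $G$ these questions are well understood. Luckhaus and Sturzenhecker \cite{LS} obtained distributional solutions from the scheme, assuming that the perimeters converge. See \cite{CDM} for anisotropic and inhomogeneous flows, and \cite{DL} for a proof of that assumption in the mean convex case. Evans and Spruck \cite{ES} showed that almost every level set of a viscosity solution is a unit density Brakke flow, and Ullrich and Laux \cite{UL} showed that it is a $BV$ solution.

Much less is known for nonlinear $G$. Schulze \cite{Sch} developed a weak theory, including partial regularity, for mean convex sets moving by powers of $H$. Bellettini and Kholmatov \cite{BK} studied the scheme for power flows, its consistency with smooth solutions, and the preservation of convexity and mean convexity. In the plane, embedded curves moving by a power of their curvature are now known to become convex \cite{Gr1,Gr2}. We know of no construction of distributional solutions past singularities when $G$ is nonlinear and $H$ changes sign. There are two obstacles. The perimeters may fail to converge. Moreover, the discrete velocities and curvatures converge only weakly, so the nonlinear relation between them may be lost in the limit even if the perimeters do converge.

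Our main result, Theorem \ref{main}, overcomes both obstacles for the Euclidean perimeter. For a class of nonlinearities containing all powers, almost every level set is a flat flow along which the perimeters converge, and it is a distributional solution of $V=G(-H)$. The first obstacle is removed in the general setting of \eqref{law}: Theorem \ref{energy} gives convergence of the energies for any of the perimeters, mobilities and nonlinearities of \cite{DG}, when $\mathtt f$ has bounded variation. Finally, Theorem \ref{reg} shows that for powers $\alpha>n-1$ generic level sets are $C^{1,\gamma}$ outside a closed set of dimension at most $n-1$.

The convergence of the energies follows from a monotonicity property: without forcing, the slope of $J$ with respect to the \emph{uniform} norm decreases at each step of the scheme. Formally, this slope is the $L^1(\R^N)$ norm of the curvature of the level sets. The property is thus a discrete, nonlinear and nonlocal version of the basic estimate of \cite{ES}. Its proof is in the spirit of the theory of completely accretive operators \cite{BC}.

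To deal with the second obstacle, we do not pass to the limit in the discrete law. We translate the past positions of the evolving set with a constant velocity and take their union. This union satisfies a one-sided \emph{elliptic} bound on its curvature, and it touches the evolving set at the points which move faster than the translation. The Alexandrov--Bakelman--Pucci method, used as in \cite{Sav,Scha}, shows that it can be tested at almost all such points. A theorem of Menne \cite{Men} then identifies the curvature of the test surfaces with the distributional one.

Several questions remain open. We obtain the motion law only for the Euclidean perimeter and for almost every level, and we do not prove the energy dissipation inequality with its sharp constant. It would also be interesting to know whether the singular set in Theorem \ref{reg} is empty for $N\le7$.

Section \ref{s2} recalls the scheme and proves the convergence of the energies. The motion law is established in Section \ref{s3}, and partial regularity in Section \ref{s4}.

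\section{The minimizing movements scheme}\label{s2}

\subsection{Preliminaries}
A \emph{generalized perimeter} is a translation invariant functional $J\ge0$ on measurable sets modulo null sets, with the following properties. It vanishes on $\emptyset$ and $\R^N$, is finite on bounded $C^2$ sets, is lower semicontinuous in $L^1_{loc}$, and satisfies
\[
J(E\cap F)+J(E\cup F)\le J(E)+J(F).
\]
We extend it to functions by $J(v)=\int_\R J(\{v>s\})\ud s$. The extension is convex and lower semicontinuous in $L^1_{loc}$, see \cite{CGL}. By its definition, it satisfies
\begin{equation}\label{sub}
J(v\wedge w)+J(v\vee w)\le J(v)+J(w),\qquad J(v+c)=J(v)\quad\text{for }c\in\R .
\end{equation}

Throughout this section we make the standing assumptions of \cite[Section 2]{DG}. Namely, the curvature of $J$ exists on $C^2$ sets, is continuous under $C^2$ convergence, and satisfies the uniform lower bound on balls required there. The mobility $\psi$ is a norm, and $\mathtt f$ is bounded and continuous. We let $g:\R\to[-\infty,+\infty]$ be the non-decreasing inverse of $G$ chosen in \cite{DG}, with $g(0)=0$.

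For a continuous function $u\ge0$ with compact support and $0<s<\max u$, we set
\[
d_{u,s}(x)=\dist^\psi(x,\{u\ge s\})-\dist^\psi(x,\{u\le s\}),
\]
where $\dist^\psi$ is measured in the dual norm of $\psi$. This function is non-decreasing in $s$ and has the sign of $s-u(x)$. It is the signed distance from $\{u>s\}$ unless $s$ is a local extremal value of $u$, and there are at most countably many such values.

Fix $T>0$ and a continuous $u_0\ge0$ with compact support. For a time step $h\in(0,1)$, let $c_k$ be the average of $\mathtt f$ on $(kh,(k+1)h)$. We recall from \cite[Sections 2 and 3]{DG} the facts that we need.

\begin{prop}\label{known}
The scheme produces continuous functions $u_k\ge0$, $k\in\mathbb N$, with $\max u_{k+1}\le\max u_k$ and the following properties.
\begin{itemize}
\item[(i)] For all but countably many $s\in(0,\max u_k)$, the set $\{u_{k+1}>s\}$ minimizes
\begin{equation}\label{step}
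F\longmapsto J(F)+\int_{F\triangle\{u_k>s\}}\big|g(d_{u_k,s}/h)\big|\ud x-c_k|F| .
\end{equation}
\item[(ii)] The map $u_k\mapsto u_{k+1}$ preserves the order, and commutes with translations and with the addition of constants. Hence it is non-expansive in the uniform norm and does not increase Lipschitz constants.
\item[(iii)] The supports of the $u_k$ with $kh\le T+1$ lie in a compact subset of an open ball $B$, both independent of $h$. Along a subsequence, the functions $u_h(\cdot,t):=u_{[t/h]}$ converge uniformly on $\R^N\times[0,T]$ to a viscosity solution $u$ of the level-set equation for \eqref{law}, with datum $u_0$.
\end{itemize}
\end{prop}

\subsection{The slope of the energy}
For $M\ge0$, let $\mathcal K_M$ be the set of measurable functions $v$ with $0\le v\le M$ which vanish outside $B$. For $c\in\R$ we write $J_c(v)=J(v)-c\int v$.

\begin{defin}
Let $u\ge0$ be continuous with compact support in $B$. Its \emph{slope} $\Lambda_c(u)$ is the least $\Lambda\in[0,+\infty]$ such that
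\begin{equation}\label{slope}
J_c(u)\le J_c(v)+\Lambda\|u-v\|_\infty\qquad\text{for all }v\in\mathcal K_{\max u}.
\end{equation}
\end{defin}

Taking $v=0$, we see that a function of finite slope has finite energy. Moreover, $\Lambda_c(u)\le\Lambda_{c'}(u)+|c-c'||B|$. When $c=0$, a truncation shows that \eqref{slope} holds for all bounded $v$ vanishing outside $B$.

\begin{lemma}\label{exchange}
Let $u,w$ be bounded functions with $J(u),J(w)<\infty$. For $\tau>0$ set $a_\tau=(-\tau)\vee(u-w)\wedge\tau$. Then
\[
J(w+a_\tau)+J(u-a_\tau)\le J(w)+J(u).
\]
\end{lemma}

\begin{proof}
The functions $A=u\wedge(w+\tau)$ and $A'=w\wedge(u+\tau)$ have finite energy by \eqref{sub}. Distinguishing the cases $u-w>\tau$, $|u-w|\le\tau$ and $u-w<-\tau$, we find
\begin{align*}
u\wedge(A'+\tau)&=A,& u\vee(A'+\tau)&=u-a_\tau+\tau,\\
A\wedge(w-\tau)&=A'-\tau,& A\vee(w-\tau)&=w+a_\tau .
\end{align*}
Thus \eqref{sub} gives
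\[
J(A)+J(u-a_\tau)\le J(u)+J(A'),\qquad J(A')+J(w+a_\tau)\le J(A)+J(w).
\]
It remains to add these inequalities.
\end{proof}

\begin{prop}\label{mono}
For $(k+1)h\le T+1$ we have $\Lambda_{c_k}(u_{k+1})\le\Lambda_{c_k}(u_k)$.
\end{prop}

\begin{proof}
Write $u=u_k$, $u'=u_{k+1}$, $c=c_k$, $M=\max u$ and $\Lambda=\Lambda_c(u)$. We may assume that $M>0$ and $\Lambda<\infty$. For $x\in B$ and $r\in[0,M]$ let
\[
\Gamma(x,r)=\int_{u(x)}^r g\big(d_{u,s}(x)/h\big)\ud s\in[0,+\infty].
\]
This function is convex and lower semicontinuous in $r$, and it vanishes at $r=u(x)$. Integrating \eqref{step} with respect to $s$, we see that $u'$ minimizes
\[
\mathcal G(v)=J_c(v)+\int_B\Gamma(x,v(x))\ud x\qquad\text{in }\mathcal K_M .
\]
In particular $\mathcal G(u')\le\mathcal G(u)<\infty$.

\noindent\textbf{Step 1: Regularization.} For $\delta>0$ let
\[
\Gamma_\delta(x,r)=\min_{0\le q\le M}\Big\{\Gamma(x,q)+\frac{|r-q|^2}{2\delta}\Big\},
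\]
and let $\mathcal G_\delta$ be the corresponding functional. The function $\Gamma_\delta(x,\cdot)$ is convex, of class $C^1$, non-negative, and zero at $u(x)$. Its derivative is bounded by $M/\delta$ on $[0,M]$.

Each $\mathcal G_\delta$ is weakly lower semicontinuous on the weakly compact set $\mathcal K_M\subset L^2(B)$, so it has a minimizer $w_\delta$. Since $\mathcal G_\delta$ increases to $\mathcal G$ as $\delta\downarrow0$, the same compactness gives $\mathcal G_\delta(w_\delta)\to\mathcal G(u')$. Set $p=-\partial_r\Gamma_\delta(\cdot,w_\delta)$. By minimality and the convexity of $J_c$,
\begin{equation}\label{subgrad}
J_c(v)\ge J_c(w_\delta)+\int_B p\,(v-w_\delta)\qquad\text{for all }v\in\mathcal K_M .
\end{equation}

\noindent\textbf{Step 2: An $L^1$ bound.} We have $p\,(u-w_\delta)\ge0$, and $p=0$ where $w_\delta=u$. Define $a_\tau$ as in Lemma \ref{exchange}, with $w=w_\delta$. Both $w_\delta+a_\tau$ and $u-a_\tau$ belong to $\mathcal K_M$, and the lemma holds for $J_c$ as well, since the linear terms cancel. Therefore
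\[
\int_B p\,a_\tau\le J_c(w_\delta+a_\tau)-J_c(w_\delta)\le J_c(u)-J_c(u-a_\tau)\le\Lambda\tau .
\]
As $\tau\downarrow0$, the functions $p\,a_\tau/\tau$ increase to $|p|$. Hence $\int_B|p|\le\Lambda$.

\noindent\textbf{Step 3: Conclusion.} By convexity,
\[
p\,(u'-w_\delta)\ge\Gamma_\delta(\cdot,w_\delta)-\Gamma_\delta(\cdot,u')\ge\Gamma_\delta(\cdot,w_\delta)-\Gamma(\cdot,u').
\]
Inserting this in \eqref{subgrad} and using Step 2, we obtain for every $v\in\mathcal K_M$
\[
J_c(v)\ge\mathcal G_\delta(w_\delta)-\int_B\Gamma(x,u')\ud x-\Lambda\|v-u'\|_\infty .
\]
As $\delta\to0$, the right-hand side tends to $J_c(u')-\Lambda\|v-u'\|_\infty$.
\end{proof}

\begin{teo}\label{energy}
Assume that $\Lambda_0(u_0)<\infty$ and that $\mathtt f$ has bounded variation on $[0,T+1]$. Set
\[
\Lambda=\Lambda_0(u_0)+|B|\big(2\|\mathtt f\|_\infty+\operatorname{Var}(\mathtt f;[0,T+1])\big).
\]
Then for every $t\in[0,T]$ the slopes $\Lambda_0(u_h(\cdot,t))$ and $\Lambda_0(u(\cdot,t))$ are at most $\Lambda$, and
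\begin{equation}\label{rate}
|J(u_h(\cdot,t))-J(u(\cdot,t))|\le\Lambda\|u_h(\cdot,t)-u(\cdot,t)\|_\infty .
\end{equation}
Moreover, $J(\{u(\cdot,t)>s\})\le\Lambda$ for every $s>0$. Along the subsequence of Proposition \ref{known},
\begin{equation}\label{L1}
\int_0^T\!\!\int_0^\infty\big|J(\{u_h(\cdot,t)>s\})-J(\{u(\cdot,t)>s\})\big|\ud s\ud t\longrightarrow0 .
\end{equation}
\end{teo}

\begin{proof}
We iterate Proposition \ref{mono}. Changing $c_k$ into $c_{k+1}$ costs at most $|c_{k+1}-c_k||B|$, and the sum of the $|c_{k+1}-c_k|$ is at most the variation of $\mathtt f$. This bounds the slope of $u_h(\cdot,t)$. The bound passes to $u(\cdot,t)$ by uniform convergence and the lower semicontinuity of $J$. Testing the slope of each of the two functions with the other gives \eqref{rate}.

Fix $t$, and let $j_h(s)$ and $j(s)$ be the two energies in \eqref{L1}. The competitor $v=u-((u-s)^+\wedge\sigma)$ gives $\int_s^{s+\sigma}j\le\Lambda\sigma$. Letting $\sigma\to0$ and using lower semicontinuity, we get $j(s)\le\Lambda$.

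Whenever $|\{u(\cdot,t)=s\}|=0$, the superlevel sets converge in $L^1$, so that $j(s)\le\liminf j_h(s)$. Hence $\int(j-j_h)^+\to0$ by dominated convergence. Since $\int j_h\to\int j$ by \eqref{rate}, we deduce that $\int|j_h-j|\to0$. These integrals are at most $2\Lambda\max u_0$, and \eqref{L1} follows.
\end{proof}

\begin{oss*}
Data of finite slope are uniformly dense among non-negative continuous functions with compact support. Indeed, perform one step with $G(r)=r$ and $\mathtt f=0$. Then $\Gamma$ is uniformly Lipschitz in $r$, so the resulting function has finite slope. It tends uniformly to the original one as $h\to0$.
\end{oss*}

\section{Main result}\label{s3}

From now on $J=P$ is the Euclidean perimeter, $\psi=|\cdot|$ and $\mathtt f=0$. We assume that $G$ is an increasing homeomorphism of $\R$ with $G(0)=0$, and that $g=G^{-1}$ satisfies
\begin{equation}\label{doubling}
|g(2v)|\le C_0|g(v)|\qquad\text{for }|v|\ge1 .
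\end{equation}
This includes $G(r)=|r|^{\alpha-1}r$ for all $\alpha>0$, as well as exponential growth. We do not require $G$ to be odd, convex or differentiable. The function
\[
\Theta(r)=\int_0^r\min\{G(q),-G(-q)\}\ud q,\qquad r\ge0,
\]
is convex, increasing and superlinear, and $\Theta(|r|)\le|r\,G(-r)|$ for every $r\in\R$.

Let $\Omega$ be a bounded open set of class $C^2$, and let $\mathrm{sd}$ be its signed distance, negative inside. Choose $\rho>0$ such that $\mathrm{sd}$ is $C^2$ in a neighborhood of $\{|\mathrm{sd}|\le2\rho\}$, and set
\[
u_0=0\vee\Big(\frac12-\frac{\mathrm{sd}}{\rho}\Big)\wedge1 .
\]
The levels $s\in(0,1)$ of $u_0$ are the hypersurfaces parallel to $\partial\Omega$ at distance less than $\rho/2$. Let $u$ be the viscosity solution of
\begin{equation}\label{pde}
\partial_tu=|\nabla u|\,G(-\kappa_u),\qquad \kappa_u:=-\dive\frac{\nabla u}{|\nabla u|},\qquad u(\cdot,0)=u_0 .
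\end{equation}
It is unique by \cite[Section 4]{DG}. We write $E^s_t=\{u(\cdot,t)>s\}$ and $E^s_{h,t}=\{u_h(\cdot,t)>s\}$.

The following definition extends that of \cite{LS}.

\begin{defin}
A measurable family $(E_t)_{t\in[0,T]}$ of bounded sets of finite perimeter is a \emph{distributional solution} if there are functions $V,H\in L^1(\Hn\llcorner\partial^*E_t\otimes\ud t)$ such that $V=G(-H)$ almost everywhere and
\begin{align}
\int_{\partial^*E_t}\dive_\tau X\ud\Hn&=\int_{\partial^*E_t}H\,X\cdot\nu\ud\Hn ,\label{curv}\\
\int_0^T\!\!\int_{E_t}\partial_t\zeta\ud x\ud t+\int_{E_0}\zeta(\cdot,0)\ud x&=-\int_0^T\!\!\int_{\partial^*E_t}V\zeta\ud\Hn\ud t .\label{vel}
\end{align}
Here \eqref{curv} is required for a.e. $t$ and all $X\in C^1_c(\R^N;\R^N)$, and \eqref{vel} for all $\zeta\in C^1_c(\R^N\times[0,T))$.
\end{defin}

\begin{teo}\label{main}
For almost every $s\in(0,1)$, the family $(E^s_t)_{t\in[0,T]}$ is a distributional solution, with $V=\partial_tu/|\nabla u|$ and
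\begin{equation}\label{bound}
\int_0^T\!\!\int_{\partial^*E^s_t}\Theta(|H|)\ud\Hn\ud t\le C(1+T)P(E^s_0),\qquad C=C(N,G).
\end{equation}
Moreover, along a sequence $h\to0$ independent of $s$,
\begin{equation}\label{strict}
|E^s_{h,t}\triangle E^s_t|\to0,\qquad P(E^s_{h,t})\to P(E^s_t)\qquad\text{for a.e. }(s,t).
\end{equation}
\end{teo}

\subsection{Curvature and velocity of the level sets}
We first check that $u_0$ has finite slope. Let $z=-\chi(\mathrm{sd})\nabla\mathrm{sd}$, where $\chi\in C^1_c((-\rho,\rho);[0,1])$ equals one on $[-\rho/2,\rho/2]$. Then $P(v)\ge-\int v\dive z$, with equality for $v=u_0$. Thus $\Lambda_0(u_0)\le\|\dive z\|_{L^1}$, and Theorem \ref{energy} applies. We fix once and for all a subsequence along which \eqref{strict} holds.

The functions $u_h$ are $1/\rho$-Lipschitz in space, and $u$ is also Lipschitz in time. To see this, recall that a ball contained in a strict superlevel or sublevel set of $u$ remains there if it is shrunk at a suitable speed, depending only on a lower bound for its radius \cite[Section 3.1]{DG}. The superlevel sets of $u_0$ satisfy interior and exterior ball conditions of radius $\rho$. Hence $\|u(\cdot,\tau)-u_0\|_\infty\le C\tau$ for small $\tau$. Proposition \ref{known}(ii) extends this bound to $\|u(\cdot,t+\tau)-u(\cdot,t)\|_\infty$.

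For fixed $h$ and $s$, let $E^k=\{u_k>s\}$ and $d_k=d_{u_k,s}$. Testing \eqref{step} with $E^k$ shows, for all but countably many $s$, that $P(E^k)$ is non-increasing in $k$ and
\begin{equation}\label{diss}
\sum_k\int_{E^k\triangle E^{k+1}}|g(d_k/h)|\ud x\le P(E^s_0).
\end{equation}
The Euler--Lagrange equation of \eqref{step} says that $E^{k+1}$ satisfies \eqref{curv} with curvature $-g(d_k/h)$. We denote this curvature by $H_h$ for $t\in[(k+1)h,(k+2)h)$.

\begin{lemma}\label{lcurv}
For a.e. $(s,t)$ there is a function $H$ on $\partial^*E^s_t$ for which \eqref{curv} holds, and
\[
\int_{\partial^*E^s_t}\Theta(|H|)\ud\Hn\le W(s,t):=\liminf_{h\to0}\int_{\partial^*E^s_{h,t}}\Theta(|H_h|)\ud\Hn .
\]
Moreover, $\int_0^TW(s,t)\ud t\le C(1+T)P(E^s_0)$ for a.e. $s$.
\end{lemma}

\begin{proof}
We adapt a covering argument from \cite{LS}. Let $x\in\partial^*E^{k+1}$, with $\ell=d_k(x)>0$, and set $m(r)=|E^{k+1}\cap B_r(x)|>0$. For $r<\ell$, removing $B_r(x)$ from $E^{k+1}$ does not increase the integral in \eqref{step}. Hence $P(E^{k+1};B_r(x))\le m'(r)$ for a.e. $r<\ell$. With the isoperimetric inequality, this gives
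\[
P(E^{k+1};B_r(x))\le Cr^n,\qquad m(r)\ge cr^N\qquad\text{for }r<\ell .
\]
On the closed ball $B'$ of center $x$ and radius $\ell/4$ we have $3\ell/4\le d_k\le5\ell/4$. Therefore
\[
\int_{\partial^*E^{k+1}\cap B'}\Big|d_k\,g\Big(\frac{d_k}{2h}\Big)\Big|\ud\Hn\le C\ell^Ng\Big(\frac{3\ell}{4h}\Big)\le C\int_{(E^k\triangle E^{k+1})\cap B'}|g(d_k/h)|\ud x .
\]
If $d_k(x)<0$, the same estimate follows by passing to the complements. We apply the Besicovitch covering theorem and sum over $k$. With $v_k=d_k/h$, inequality \eqref{diss} gives
\[
\sum_kh\int_{\partial^*E^{k+1}}|v_k\,g(v_k/2)|\ud\Hn\le CP(E^s_0).
\]
By \eqref{doubling}, we have $\Theta(|H_h|)\le|v_kg(v_k)|\le C(1+|v_kg(v_k/2)|)$. Fatou's lemma now yields the bound on $W$.

Fix $(s,t)$ such that $W(s,t)<\infty$ and \eqref{strict} holds, and take a subsequence which realizes the lower limit. By Reshetnyak's continuity theorem, the varifolds associated with $\partial^*E^s_{h,t}$ converge to the unit density varifold associated with $\partial^*E^s_t$. Their first variations therefore converge. Since $\Theta$ is convex and superlinear, \cite[Theorem 2.34]{AFP} shows that the limit first variation is absolutely continuous, and that its density satisfies the stated bound. This density is normal to $\partial^*E^s_t$ almost everywhere, by \cite{Men}.
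\end{proof}

The next lemma excludes motion which the coarea formula does not detect.

\begin{lemma}\label{lvel}
We have $\partial_tu=0$ almost everywhere on $\{\nabla u=0\}$. For a.e. $s$, the function $V=\partial_tu/|\nabla u|$ is integrable and satisfies \eqref{vel}.
\end{lemma}

\begin{proof}
Fix $M>0$ and set $\omega(M)=\min\{g(M),-g(-M)\}$. The number $|u_{k+1}(x)-u_k(x)|$ is the measure of the set of levels $s$ for which $x\in E^k\triangle E^{k+1}$. A level with $|d_k(x)|\le Mh$ is attained by $u_k$ in $\overline B_{Mh}(x)$. For the other levels, $|g(d_k(x)/h)|\ge\omega(M)$. Integrating \eqref{diss} in $s$, we obtain
\[
|u_{k+1}(x)-u_k(x)|\le\operatorname*{osc}_{B_{Mh}(x)}u_k+r_k(x),\qquad r_k\ge0,\qquad\sum_k\int r_k\le\frac{P(u_0)}{\omega(M)} .
\]
Morrey's inequality and the uniform Lipschitz bound give, for every $\sigma>0$,
\[
\operatorname*{osc}_{B_{Mh}(x)}u_k\le CMh\Big(\fint_{B_{Mh}(x)}|\nabla u_k|^{2N}\Big)^{\frac1{2N}}\le Mh\Big(\sigma+C_\sigma\fint_{B_{Mh}(x)}|\nabla u_k|\Big).
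\]
By \eqref{rate}, for each $t$ the measures $|\nabla u_h|\ud x$ converge weakly to $|\nabla u|\ud x$. A summation by parts in time then shows that
\[
\Big|\iint\zeta\,\partial_tu\Big|\le M\iint|\zeta|\,(\sigma+C_\sigma|\nabla u|)+\frac{P(u_0)}{\omega(M)}\|\zeta\|_\infty
\]
for all $\zeta\in C^1_c(\R^N\times(0,T))$. By approximation, this holds for bounded Borel functions $\zeta$ with bounded support. Choose $\zeta=\operatorname{sign}(\partial_tu)$ on $\{\nabla u=0\}$ and $\zeta=0$ elsewhere. Letting $\sigma\to0$ and then $M\to\infty$ proves the first claim.

The integrability of $V$ follows from the coarea formula, since $\partial_tu\in L^1$. Let $\eta\in C_c((0,1))$ and $\Phi(r)=\int_0^r\eta$. For $\zeta$ as in \eqref{vel}, the first claim and the coarea formula give
\[
\iint\Phi(u)\,\partial_t\zeta+\int\Phi(u_0)\zeta(\cdot,0)=-\iint\eta(u)\zeta\,\partial_tu=-\int_0^1\eta(s)\int_0^T\!\!\int_{\partial^*E^s_t}V\zeta\ud\Hn\ud t\ud s .
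\]
We write $\Phi(u)=\int\eta(s)\chi_{\{u>s\}}\ud s$. Since $\eta$ is arbitrary, \eqref{vel} holds for a.e. $s$ and a countable dense family of functions $\zeta$, hence for all of them.
\end{proof}

\subsection{Proof of the main result}
It remains to relate $V$ and $H$. We say that a $C^2$ function $\phi$ \emph{supports} a closed set $F$ at $x\in F$ if
\[
\phi(x)=0,\qquad\nabla\phi(x)\ne0,\qquad F\subset\{\phi\ge0\}\ \text{near }x .
\]
We then set $\nu_\phi=-\nabla\phi/|\nabla\phi|$, and define $\kappa_\phi$ as in \eqref{pde}.

The viscosity property will be used in the following geometric form.
\begin{itemize}
\item[(V)] Let $0<t<T$ and $u(x,t)\ge s$. Let $\phi$ be a $C^2$ function of space and time with $\phi(x,t)=0$ and $\nabla\phi(x,t)\neq0$. If $\phi(y,t')\ge0$ for all $(y,t')\in\{u\ge s\}$ near $(x,t)$ with $t'\le t$, then $\partial_t\phi\le|\nabla\phi|\,G(-\kappa_\phi)$ at $(x,t)$.
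\end{itemize}
Indeed, the characteristic function of $\{u\ge s\}$ is a subsolution, see \cite[Chapter 5]{Gig}, and $1+\phi$ is a test function for it. The restriction to $t'\le t$ is handled as usual, by making the contact strict and adding $\e/(t-t')$. The perturbed contact points converge to $(x,t)$ because, by comparison with balls, $(x,t)$ is a limit of points of $\{u\ge s\}$ with $t'<t$.

The next lemma is a form of the Alexandrov--Bakelman--Pucci estimate, compare \cite[Section 2]{Sav}. Let $\mathcal C(F)$ be the set of points of $F$ lying on the boundary of an open ball disjoint from $F$.

\begin{lemma}\label{abp}
Let $w$ be continuous and $F=\{w\ge s\}$. Suppose that $w(x_0)=s$ and that $w$ is differentiable at $x_0$, with $\nabla w(x_0)\ne0$. Assume that $\kappa_\phi(x)\le K$ whenever $\phi$ supports $F$ at a point $x$ in a fixed neighborhood of $x_0$. Then
\[
\liminf_{r\to0}r^{-n}\Hn(\mathcal C(F)\cap B_r(x_0))>0 .
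\]
\end{lemma}

\begin{proof}
Take $x_0=0$ and $\nabla w(0)$ parallel to $-e_N$. We dilate by $1/r$, with $r$ so small that $Kr\le1$ and, in $B_2$,
\[
\{x_N\le-1/64\}\subset F\subset\{x_N\le1/64\}.
\]
For $x'\in\R^n$ with $|x'|\le1$, let $f(x')=\max\{x_N\le1:(x',x_N)\in F\}$. Then $|f|\le1/64$, and $f$ is an upper semicontinuous viscosity subsolution of
\begin{equation}\label{graph}
-\dive\frac{\nabla f}{\sqrt{1+|\nabla f|^2}}\le1 .
\end{equation}
For small $\sigma$, the sup-convolution
\[
f^\sigma(x')=\max_{|z'|\le1}\Big\{f(z')-\frac{|x'-z'|^2}{2\sigma}\Big\}
\]
is semiconvex and satisfies \eqref{graph} almost everywhere in $\{|x'|<3/4\}$. Also $|f^\sigma|\le1/64$ on the unit ball.

Let $C_\sigma$ be the compact set of all maximum points of the functions $f^\sigma-\frac12|\cdot-y'|^2$ on the closed unit ball, as $y'$ ranges over $\{|y'|\le1/4\}$. Such a point $x'$ satisfies $|x'-y'|\le1/4$ and $y'=x'-\nabla f^\sigma(x')$. The map $x'\mapsto y'$ is Lipschitz on $C_\sigma$, since $f^\sigma$ is semiconvex and is touched from above there by paraboloids of opening one.

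Almost everywhere on $C_\sigma$ we have $|\nabla f^\sigma|\le1$ and $\nabla^2f^\sigma\le I$. Hence \eqref{graph} gives $\nabla^2f^\sigma\ge-C(n)I$. The area formula then yields $|C_\sigma|\ge c(n)>0$.

As $\sigma\to0$, all limit points of the sets $C_\sigma$ belong to the corresponding contact set of $f$, which therefore has measure at least $c(n)$. The points of the graph of $f$ over this contact set belong to $\mathcal C(F)\cap B_1$. Scaling back proves the lemma.
\end{proof}

We also need the following consequence of the main theorem of \cite{Men}. Suppose that an integral $n$-varifold has locally bounded first variation, and let $M$ be a $C^2$ hypersurface. Then the mean curvature vectors of the varifold and of $M$ agree almost everywhere on $M$, with respect to the weight measure of the varifold.

\begin{prop}\label{ident}
For a.e. $t$ and a.e. $s$, we have $V=G(-H)$ at $\Hn$-almost every point of $\partial^*E^s_t$.
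\end{prop}

\begin{proof}
Fix $t\in(0,T)$ such that $u$ is differentiable in space and time at $(x,t)$ for a.e. $x$, and such that Lemma \ref{lcurv} applies for a.e. $s$. For $b\in\mathbb Q^N$ and $\tau\in\mathbb Q\cap(0,t)$, consider the Lipschitz function
\[
w_{b,\tau}(x)=\max_{0\le\theta\le\tau}u(x-\theta b,t-\theta)\ge u(x,t).
\]
By the coarea formula, almost every $s\in(0,1)$ has the following properties. All the sets $\{w_{b,\tau}=s\}$ have finite $\Hn$ measure. There is a Borel set $\Sigma\subset\partial^*E^s_t$ of full measure on which $u(\cdot,t)=s$, the function $u$ is differentiable in space and time, $\nabla u=-|\nabla u|\nu\ne0$, and all the $w_{b,\tau}$ are differentiable. Fix such an $s$ for which Lemma \ref{lcurv} applies.

For given $b$ and $\tau$, write $w=w_{b,\tau}$ and
\[
F=\{w\ge s\},\qquad U=\{x:u(x-\tau b,t-\tau)<s\},\qquad D_{b,\tau}=\Sigma\cap U\cap\{w=s\}.
\]
The set $U$ is open. On $D_{b,\tau}$ we have $\nabla w=\nabla u\ne0$, because $w-u(\cdot,t)$ has a minimum there.

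\noindent\textbf{Step 1: An elliptic inequality.} We claim that, if $\phi$ supports $F$ at $x\in U$, then
\begin{equation}\label{ell}
b\cdot\nu_\phi(x)\le G(-\kappa_\phi(x)).
\end{equation}
Since $x\in F\cap U$, there is $\theta\in[0,\tau)$ with $u(x-\theta b,t-\theta)\ge s$. If $t-\tau\le t'\le t$ and $u(y,t')\ge s$, then $y+(t-t')b\in F$. We can thus apply (V) at $(x-\theta b,t-\theta)$ to the function $(y,t')\mapsto\phi(y+(t-t')b)$. Its time derivative is $-b\cdot\nabla\phi=|\nabla\phi|\,b\cdot\nu_\phi$, and \eqref{ell} follows. In particular, $\kappa_\phi(x)\le-g(-|b|)$.

\noindent\textbf{Step 2: Exterior balls.} Let $Z=D_{b,\tau}\setminus\mathcal C(F)$. This is a Borel subset of $\{w=s\}$, a set of finite $\Hn$ measure. By the density theorem \cite[2.10.19]{Fed}, the set $\{w=s\}\setminus Z$ has $n$-dimensional density zero at $\Hn$-almost every point of $Z$.

On the other hand, $\{w=s\}\setminus Z$ contains $\mathcal C(F)$. By Step 1 and Lemma \ref{abp}, the latter has positive lower density at every point of $Z$. Hence $\Hn(Z)=0$.

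\noindent\textbf{Step 3: Identification of the curvature.} At a point $x\in D_{b,\tau}\cap\mathcal C(F)$, an exterior ball has center $x+r\nu(x)$ for some $r>0$. We divide these points into countably many pieces $D'$, on each of which the following holds: a common radius $r$ can be used, the diameter of $D'$ is at most $r/100$, and $\nu$ lies within $1/10$ of a fixed unit vector, which we call $e_N$.

Over a small disc containing the projection of $D'$, the lower hemispheres of these balls are graphs with uniformly bounded $C^2$ norms. Their infimum $\vartheta$ is therefore semiconcave. Near $D'$ we have $F\subset\{x_N\le\vartheta(x')\}$, and $D'$ lies on the graph of $\vartheta$.

By Alexandrov's theorem, $\vartheta$ has a second order Taylor expansion at almost every point. Let $x\in D'$ lie over such a point. We add $\e|\cdot-x'|^2$ to the Taylor polynomial, subtract the last coordinate, and use the result in \eqref{ell}. Letting $\e\to0$, we obtain
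\[
b\cdot\nu(x)\le G(-H_\vartheta(x)),
\]
where $H_\vartheta$ is the mean curvature computed from the expansion.

Outside a set of arbitrarily small measure, $\vartheta$ agrees with a $C^2$ function \cite{Alb}. The first and second derivatives of the two functions agree almost everywhere on the coincidence set. Menne's theorem thus gives $H_\vartheta=H$ almost everywhere on $D'$. Together with Step 2, this proves that
\begin{equation}\label{ineq}
b\cdot\nu\le G(-H)\qquad\Hn\text{-a.e. on }D_{b,\tau}.
\end{equation}

\noindent\textbf{Step 4: Conclusion.} Let $x\in\Sigma$, and let $b\in\mathbb Q^N$ satisfy $b\cdot\nu(x)<V(x)$. For small $\theta>0$,
\[
u(x-\theta b,t-\theta)=s-\theta|\nabla u|\,(V-b\cdot\nu)+o(\theta)<s .
\]
Hence $x\in D_{b,\tau}$ for all small rational $\tau$. There are only countably many pairs $(b,\tau)$, and $b\cdot\nu(x)$ can be taken arbitrarily close to $V(x)$. Thus \eqref{ineq} implies $V\le G(-H)$ almost everywhere on $\Sigma$.

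The function $-u$ solves \eqref{pde} with the nonlinearity $r\mapsto-G(-r)$. Replacing $u$ by $-u$ changes the signs of $\nu$, $V$ and $H$. The same argument therefore gives $V\ge G(-H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have already obtained \eqref{strict}, and Lemma \ref{lvel} gives \eqref{vel} and the integrability of $V$. Define $H=-g(\partial_tu/|\nabla u|)$, which is a Borel function of $(x,t)$.

By Lemma \ref{lcurv} and Proposition \ref{ident}, for a.e. $t$ and a.e. $s$ this function satisfies \eqref{curv}, and the integral of $\Theta(|H|)$ is at most $W(s,t)$. Since \eqref{curv} need only be checked for countably many fields $X$, these conditions are measurable in $(s,t)$. By Fubini's theorem they hold, for a.e. $s$, at almost every time. Integrating in time gives \eqref{bound}, and with it the integrability of $H$.
\end{proof}

\section{Partial regularity}\label{s4}

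We keep the assumptions of Section \ref{s3}. When $G$ grows fast enough, estimate \eqref{bound} puts the level sets within the range of Allard's theorem. The bound on the slope then controls the size of the singular set.

\begin{teo}\label{reg}
Let $n\ge2$, and assume that $|G(r)|\ge c|r|^\alpha$ for large $|r|$, with $c>0$ and $\alpha>n-1$. Set $p=1+\alpha$. Then for a.e. $t\in(0,T)$ and a.e. $s\in(0,1)$, the set $\{u(\cdot,t)=s\}$ is an embedded hypersurface of class $C^{1,1-n/p}$ outside a closed set of Hausdorff dimension at most $n-1$.
\end{teo}

In $\R^3$ the theorem applies to every power $\alpha>1$.

\subsection{Setup}
The next lemma says that all the level sets at a given time minimize the perimeter, up to an error controlled by a single measure.

\begin{lemma}\label{almost}
For every $t\in[0,T]$ there is a finite Borel measure $\mu$ on $B$ such that
\[
P(E^s_t;B')\le P(F;B')+\mu(B')
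\]
for all $s>0$, all open balls $B'\Subset B$, and all sets $F$ of finite perimeter with $F\triangle E^s_t\Subset B'$.
\end{lemma}

\begin{proof}
We omit $t$. On the space of Lipschitz functions with compact support in $B$, the convex function $\varphi\mapsto P(u+\varphi)-P(u)$ lies above the concave function $-\Lambda\|\varphi\|_\infty$, and both vanish at zero. The Hahn--Banach theorem provides a linear functional between them. It is represented by a finite signed measure $q$, and we set $\mu=|q|$.

Let $v\in BV\cap L^\infty$, with $v-u$ compactly supported in $B'$. We apply the inequality $P(u+\varphi)\ge P(u)+\int\varphi\ud q$ with $u+\varphi$ equal to a mollification of $v$. Since the mollifications of $u$ converge uniformly, we obtain in the limit
\begin{equation}\label{loc}
P(u)\le P(v)+\mu(B')\|v-u\|_\infty .
\end{equation}

Set $u^\sigma=((u-s)^+\wedge\sigma)/\sigma$, so that $P(u)=\sigma P(u^\sigma)+P(u-\sigma u^\sigma)$. Choose $\xi\in C^1_c(B';[0,1])$ equal to one near the closure of $F\triangle E^s$. Applying \eqref{loc} to $v=u+\sigma\xi(\chi_F-u^\sigma)$ gives
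\[
P(u^\sigma)\le P\big(\xi\chi_F+(1-\xi)u^\sigma\big)+\mu(B').
\]
Consequently,
\[
\int\xi|\nabla u^\sigma|\le\int\xi\ud|D\chi_F|+\int|\nabla\xi||\chi_F-u^\sigma|+\mu(B').
\]
As $\sigma\to0$ we have $u^\sigma\to\chi_{E^s}$, and the middle term on the right vanishes. We conclude by lower semicontinuity, since the perimeter measures of $F$ and $E^s$ agree on $\{\xi<1\}$.
\end{proof}

\subsection{Proof of the regularity theorem}
We use two classical facts about integral $n$-varifolds with mean curvature in $L^p$, $p>n$. First, near a point of density one, the support is an embedded $C^{1,1-n/p}$ hypersurface \cite{All,Sim}. Second, the points of the support at which no tangent varifold is a multiple of a hyperplane form a set of Hausdorff dimension at most $n-1$. This is Almgren's stratification, see \cite{Whi}.

\begin{proof}[Proof of Theorem \ref{reg}]
The growth assumption gives $\Theta(r)\ge c'r^p$ for large $r$. By Theorem \ref{main}, for a.e. $t$ and a.e. $s$ the varifold associated with $\partial^*E^s_t$ has mean curvature in $L^p$. Fix such a time $t$.

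If $s$ is not a local extremal value of $u(\cdot,t)$, the support of this varifold is the whole set $\Sigma_s=\{u(\cdot,t)=s\}$. Indeed, every ball centered on $\Sigma_s$ then meets both of the open sets $\{u>s\}$ and $\{u<s\}$.

Let $\mu$ be given by Lemma \ref{almost}, and let
\[
S_j=\Big\{x\in B:\limsup_{r\to0}r^{-n}\mu(B_r(x))>1/j\Big\},\qquad j\ge1 .
\]
Each $S_j$ has finite $\Hn$ measure by \cite[2.10.19]{Fed}. Since $u(\cdot,t)$ is Lipschitz, Eilenberg's inequality \cite[2.10.25]{Fed} shows that $\mathcal H^{n-1}(S_j\cap\Sigma_s)<\infty$ for all $j$ and a.e. $s$.

Fix such an $s$. Let $x\in\Sigma_s\setminus\bigcup_jS_j$ be a point where some tangent varifold is $m$ times a hyperplane $\Pi$, and let $r_i\to0$ be the corresponding scales. By Lemma \ref{almost}, the sets $(E^s_t-x)/r_i$ minimize the perimeter in every fixed ball, up to an error which tends to zero.

By the compactness argument for almost minimizers \cite[Chapter 21]{Mag}, a subsequence of these sets converges to a set of locally finite perimeter, and the perimeter measures converge as well. The perimeter measure of the limit is therefore $m\,\Hn\llcorner\Pi$, which forces $m=1$. By Allard's theorem, $x$ is a regular point.

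The singular set of $\Sigma_s$ is closed by definition. We have shown that it is contained in the union of the sets $S_j\cap\Sigma_s$ and of the set of points without a planar tangent varifold. Its dimension is thus at most $n-1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alb} G. Alberti, \emph{On the structure of singular sets of convex functions}, Calc. Var. Partial Differential Equations 2 (1994).
\bibitem{All} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972).
\bibitem{ATW} F. Almgren, J. E. Taylor, L. Wang, \emph{Curvature-driven flows: a variational approach}, SIAM J. Control Optim. 31 (1993).
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{BK} G. Bellettini, S. Yu. Kholmatov, \emph{Minimizing movements for the generalized power mean curvature flow}, arXiv:2403.20244.
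\bibitem{BC} Ph. B\'enilan, M. G. Crandall, \emph{Completely accretive operators}, in Semigroup Theory and Evolution Equations, Dekker, 1991.
\bibitem{CDM} A. Chambolle, D. De Gennaro, M. Morini, \emph{Minimizing movements for anisotropic and inhomogeneous mean curvature flows}, arXiv:2212.05027.
\bibitem{CGL} A. Chambolle, A. Giacomini, L. Lussardi, \emph{Continuous limits of discrete perimeters}, M2AN Math. Model. Numer. Anal. 44 (2010).
\bibitem{CMP} A. Chambolle, M. Morini, M. Ponsiglione, \emph{Nonlocal curvature flows}, Arch. Ration. Mech. Anal. 218 (2015).
\bibitem{DG} D. De Gennaro, \emph{Variational nonlinear and nonlocal curvature flows}, arXiv:2506.05951.
\bibitem{DL} G. De Philippis, T. Laux, \emph{Implicit time discretization for the mean curvature flow of mean convex sets}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 21 (2020).
\bibitem{ES} L. C. Evans, J. Spruck, \emph{Motion of level sets by mean curvature IV}, J. Geom. Anal. 5 (1995).
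\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{Gig} Y. Giga, \emph{Surface Evolution Equations: A Level Set Approach}, Birkh\"auser, 2006.
\bibitem{LS} S. Luckhaus, T. Sturzenhecker, \emph{Implicit time discretization for the mean curvature flow equation}, Calc. Var. Partial Differential Equations 3 (1995).
\bibitem{Mag} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.
\bibitem{Men} U. Menne, \emph{Second order rectifiability of integral varifolds of locally bounded first variation}, J. Geom. Anal. 23 (2013).
\bibitem{Sav} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007).
\bibitem{Scha} R. Sch\"atzle, \emph{Quadratic tilt-excess decay and strong maximum principle for varifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 3 (2004).
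\bibitem{Sch} F. Schulze, \emph{Nonlinear evolution by mean curvature and isoperimetric inequalities}, J. Differential Geom. 79 (2008).
\bibitem{Sim} L. Simon, \emph{Lectures on Geometric Measure Theory}, Australian National University, 1983.
\bibitem{UL} A. Ullrich, T. Laux, \emph{Generic level sets in mean curvature flow are BV solutions}, J. Geom. Anal. 34 (2024).
\bibitem{Whi} B. White, \emph{Stratification of minimal surfaces, mean curvature flows, and harmonic maps}, J. Reine Angew. Math. 488 (1997).
\bibitem{Gr1} \emph{Finite-time convexification of embedded plane curves moving by signed powers of curvature}, arXiv:2612.27916.
\bibitem{Gr2} \emph{A Grayson theorem for signed power curvature flow}, arXiv:2612.30329.
\end{thebibliography}

\end{document}
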